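\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{phthm}{Poincar\'e--Hopf theorem}
\theoremstyle{definition}
\newtheorem{prb}{Problem}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cK{{\mathcal K}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\title[Rigidity of surfaces, sources and sinks]{Infinitesimal rigidity of
convex surfaces through counting sources and sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that closed convex surfaces of positive Gauss curvature
in $\R^3$ are infinitesimally rigid. At a point where an isometric
infinitesimal deformation is a non-zero normal vector, its tangential part has
a source or a sink. The Poincar\'e--Hopf theorem leaves room for only two such
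points, while a non-trivial deformation, corrected by a Killing field, would
have three.

The deformation is differentiated only once. The proof needs no rotation field,
no Gauss or Codazzi equation, no integral formula, and nothing from the theory
of elliptic equations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Infinitesimal rigidity of ovaloids}
Move each point $x$ of a surface $M \subset \R^3$ to $x + t\xi(x)$, where
$\xi \colon M \to \R^3$. A tangent vector $X$ then becomes $X + t\,d\xi(X)$.
Hence the induced metric is stationary at $t=0$ exactly when
\begin{equation}
\label{eqn:Isom}
\langle d\xi(X), X \rangle = 0 \quad \text{for all } X \in TM.
\end{equation}
Solutions of \eqref{eqn:Isom} are the \emph{isometric infinitesimal
deformations} of $M$. They form a vector space. This space contains the
restrictions of the Killing fields $x \mapsto a \times x + b$, which are called
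\emph{trivial} deformations. The following theorem goes back to Liebmann
\cite{Lie00}, Blaschke \cite{Bla12, Bla21} and Weyl \cite{Wey17}.
\begin{quote}
A closed convex surface whose Gauss curvature is positive at every point has
only trivial isometric infinitesimal deformations.
\end{quote}
Our purpose is to prove it with almost no computation.

\subsection{The approach}
Call $x \in M$ a \emph{pole} of $\xi$ if $\xi(x)$ is a non-zero vector normal
to $M$. For instance, the poles of a vertical translation of the round sphere
are the north and the south pole. The proof has three steps.
\begin{enumerate}
\item By \eqref{eqn:Isom}, a pole is a source or a sink of the tangential part
of $\xi$. Once a generic constant vector is added to $\xi$, the tangential part
has no zeros other than poles. So there are at most two poles.
\item If $\xi$ is normal to $M$ at three points, then it vanishes there.
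Otherwise, adding a small Killing field would produce three poles.
\item Being normal at three points amounts to six linear conditions, and the
Killing fields have six parameters. Thus $\xi$ agrees with a Killing field at
any three points, and this forces it to be trivial.
\end{enumerate}
Section \ref{sec:Metric} carries this out in full. Section \ref{sec:Compl}
contains two complements on which the proof does not depend.

\subsection{Blaschke's proof and its relatives}
The standard proof, described in \cite{Ale09} as the simplest one known, is
Blaschke's \cite{Bla21}. One constructs the rotation field $\eta$, defined by
$d\xi(X) = \eta \times X$, and differentiates twice more to obtain the
integrability conditions for $d\eta$. An algebraic lemma turns these into the
inequality $\det d\eta \le 0$, with equality only for $d\eta = 0$. Finally,
Stokes' theorem for a specially chosen $1$--form gives
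$\int_M h \det d\eta = 0$, where $h$ is the support function. Izmestiev
\cite{Izm11} reaches the same identity from the second variation of the
Hilbert--Einstein functional. Integration can be traded for the strong maximum
principle, see Li and Wang \cite{LW16}. Kann's method \cite{Kan70, Kan82}
avoids both, but again rests on a study of the rotation field.

In the proof below no further differential equation is derived from
\eqref{eqn:Isom}. We only split $\xi$ into its tangential and normal parts. As
a by-product, the argument applies as it stands to $C^1$ deformations of $C^2$
surfaces. Rigidity in this class is known from the work of Minagawa and Rad\'o
\cite{MR52, Min56}.

\subsection{Vekua's proof and the index method}
Counting indices is an old idea in rigidity theory; Cohn-Vossen \cite{CV27}
applied it to the difference of two second fundamental forms. The closest
predecessor of our argument is that of Vekua \cite{Vek62}, who works with the
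tangential part of $\xi$. In coordinates conformal for the second fundamental
form, this field satisfies a generalized Cauchy--Riemann equation. By the
similarity principle, it either vanishes identically or has isolated zeros of
positive index. Recently Prosanov, Schlenker and Smith \cite{PSS26}, working on
anti-de Sitter spacetimes, recast Vekua's argument as an application of the
Poincar\'e--Hopf theorem. They also use a generic non-vanishing property, in
order to deal with a curve along which their field is not regular. Points where
an isometric deformation is normal to the surface were considered by
V.~Alexandrov \cite{Ale09}, who showed that a simply connected closed surface
has at least two of them.

So the idea of counting the zeros of the tangential part is borrowed. The
analysis in Vekua's proof, however, serves to control \emph{degenerate} zeros,
and our contribution is to show that these need never be examined. Two explicit
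perturbations by Killing fields, in Lemmas \ref{lem:Two} and \ref{lem:Three},
take the place of conformal coordinates, of the similarity principle and of
unique continuation.

\section{Metric rigidity of strictly convex surfaces}
\label{sec:Metric}
\subsection{Notation and statement of the theorem}
\label{subsec:Notation}
Denote by $\cK$ the six-dimensional space of Killing fields
$x \mapsto a \times x + b$, where $a, b \in \R^3$. By an \emph{isometric
deformation} we mean a $C^1$ solution of \eqref{eqn:Isom}.

\begin{thm}[Liebmann, Blaschke, Weyl]
\label{thm:Main}
Suppose that the boundary $M$ of a convex body in $\R^3$ is of class $C^2$ and
has positive Gauss curvature at every point. Then each isometric deformation of
$M$ is the restriction of a Killing field.
\end{thm}

Let $\nu$ be the outward unit normal of $M$. By assumption, the shape operator
$B = d\nu$ is positive definite, so that $M$ contains no line segment. By
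convexity, each affine tangent plane therefore meets $M$ only at its point of
tangency. In particular, no three points of $M$ are collinear, because the
tangent plane at the middle one would contain the other two.

If a tangent vector field $V$ on $M$ vanishes at $x$, then its differential
$dV_x$ maps $T_xM$ to itself. Since $M$ is a topological sphere, the following
holds.

\begin{phthm}
If a $C^1$ tangent vector field $V$ on $M$ satisfies $\det dV_x \ne 0$ at each
of its zeros, then the zeros are finite in number and
$$
\sum_{V(x) = 0} \sgn \det dV_x = 2.
$$
\end{phthm}

See \cite[\S 6]{Mil65}. (The fields there are smooth. For the $C^1$ case,
transfer $V$ to a round sphere by radial projection and approximate it in the
$C^1$ norm.)

\subsection{Poles of an isometric deformation}
Write an isometric deformation as
$$
\xi = V + \lambda\nu,
$$
where $V$ is tangent to $M$ and $\lambda$ is a function. Then \eqref{eqn:Isom}
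reads
\begin{equation}
\label{eqn:Key}
\langle dV(X), X \rangle = -\lambda \, \langle B(X), X \rangle.
\end{equation}

\begin{dfn}
We say that $\xi$ is \emph{normal} at $x$ if $V(x) = 0$. If in addition
$\xi(x) \ne 0$, then $x$ is a \emph{pole} of $\xi$.
\end{dfn}

\begin{lem}
\label{lem:Pole}
If $x$ is a pole of an isometric deformation $\xi$, then $\det dV_x > 0$.
Moreover, any given neighborhood of $x$ contains a pole of $\xi + \kappa$ for
all sufficiently small $\kappa \in \cK$.
\end{lem}
\begin{proof}
As $\lambda(x) \ne 0$, the quadratic form \eqref{eqn:Key} is definite at $x$.
Hence the matrix $(v_{ij})$ of $dV_x$ in an orthonormal basis satisfies
\begin{equation}
\label{eqn:Det}
v_{11}v_{22} > \tfrac14 (v_{12} + v_{21})^2 \ge v_{12}v_{21},
\end{equation}
which is the first claim. By the implicit function theorem, for small $\kappa$
the tangential part of $\xi + \kappa$ has a zero that tends to $x$ as
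$\kappa \to 0$. Since $\xi(x) \ne 0$, this zero is a pole when $\kappa$ is
small enough.
\end{proof}

\begin{lem}
\label{lem:Two}
An isometric deformation has at most two poles.
\end{lem}
\begin{proof}
Suppose that $\xi$ has three poles. The set $\xi(M) \subset \R^3$ is a $C^1$
image of a surface and so has zero volume. Thus there are arbitrarily small
vectors $c \notin \xi(M)$. By Lemma \ref{lem:Pole}, we can choose such a $c$ so
that the isometric deformation $\xi - c$ still has at least three poles.

Now $\xi - c$ vanishes nowhere, so every zero of its tangential part is a pole.
By Lemma \ref{lem:Pole}, each zero contributes $+1$ to the Poincar\'e--Hopf
sum. Hence there are exactly two of them, a contradiction.
\end{proof}

\begin{lem}
\label{lem:Three}
An isometric deformation that is normal at three distinct points vanishes at
these points.
\end{lem}
\begin{proof}
Let $\xi$ be normal at $x, y, z$, and suppose that, say, $\xi(x) \ne 0$.

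Let $\kappa \ne 0$ be an infinitesimal rotation about the line in which the
affine tangent planes at $y$ and $z$ intersect. If these planes are parallel,
take the constant field $\kappa = \nu(y)$ instead. In both cases $\kappa$ is
normal to $M$ at $y$ and at $z$. It is also non-zero there, since neither point
lies in both planes.

For all small $t \ne 0$, the points $y$ and $z$ are therefore poles of
$\xi + t\kappa$. By Lemma \ref{lem:Pole}, there is a third pole near $x$. This
contradicts Lemma \ref{lem:Two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
\label{subsec:Proof}
Take any three distinct points $x, y, z \in M$ and consider the linear map
$$
\cK \to T_xM \oplus T_yM \oplus T_zM
$$
that sends a Killing field to its tangential parts at these points. By Lemma
\ref{lem:Three}, a field in the kernel vanishes at three non-collinear points
and hence is zero. Both spaces have dimension six, so the map is onto.

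Given an isometric deformation $\xi$, we can thus find $\kappa \in \cK$ such
that $\xi - \kappa$ is normal at $x, y, z$. By Lemma \ref{lem:Three} again,
$\xi = \kappa$ at $x, y, z$. Since the three points were arbitrary, $\xi$
inherits from Killing fields the identity
\begin{equation}
\label{eqn:Chord}
\langle \xi(p) - \xi(q), p - q \rangle = 0 \quad \text{for all } p, q \in M.
\end{equation}

Now fix $x, y, z$ and the corresponding $\kappa$. The field $\xi - \kappa$ also
satisfies \eqref{eqn:Chord}, so its value at $p \in M$ is orthogonal to $p-x$,
$p-y$ and $p-z$. Hence $\xi(p) = \kappa(p)$ whenever $p$ lies outside the plane
through $x, y, z$. Such points are dense in $M$, and therefore $\xi = \kappa$
on all of $M$. \qed

\section{Complements}
\label{sec:Compl}
\subsection{Gauss rigidity}
Besides Theorem \ref{thm:Main}, the paper \cite{Izm11} treats a second kind of
rigidity. A smooth field $\eta \colon M \to \R^3$ is \emph{isogauss} if the maps
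$x \mapsto x + t\eta(x)$ keep every tangent plane parallel to itself and keep
the Gauss curvature $K$ stationary at $t=0$. The following reduction is due to
Blaschke \cite{Bla12} and Weyl \cite{Wey17}, who used it in the opposite
direction.

\begin{cor}
If the surface $M$ in Theorem \ref{thm:Main} is smooth, then every isogauss
field $\eta$ on $M$ is constant.
\end{cor}
\begin{proof}
The first condition says that $d\eta$ maps $TM$ to itself. The deformed surface
then has the same normals as $M$, and its curvature is
$K/\det(\id + t\,d\eta)$. So the second condition says that $\tr d\eta = 0$.

Consider the $\R^3$--valued $1$--form $\omega(X) = \eta \times X$. In an
orthonormal tangent basis with $e_1 \times e_2 = \nu$ we have
$$
d\omega(e_1, e_2) = d\eta(e_1) \times e_2 - d\eta(e_2) \times e_1
= (\tr d\eta)\, \nu = 0.
$$
As $M$ is simply connected, $\omega = d\xi$ for some $\xi$, and $\xi$ satisfies
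\eqref{eqn:Isom}. By Theorem \ref{thm:Main}, there is $a \in \R^3$ such that
$\eta \times X = a \times X$ for all $X \in TM$. Hence $\eta = a$.
\end{proof}

\subsection{Non-negative curvature}
\label{subsec:NonNeg}
A more careful choice of $c$ in Lemma \ref{lem:Two} allows the curvature to
vanish. The resulting statement is known, see \cite{Min56}.

\begin{thm}
Let $M$ be a closed convex surface of class $C^2$, and let $M_+$ be the open
subset where $K > 0$. Then every isometric deformation of $M$ agrees on $M_+$
with a Killing field. In particular, $M$ is infinitesimally rigid if $M_+$ is
dense.
\end{thm}
\begin{proof}
Count as poles only points of $M_+$. Lemma \ref{lem:Pole} is unchanged. In the
proof of Lemma \ref{lem:Two}, use Sard's theorem to choose for $c$ a small
regular value of the $C^1$ map
$$
\Phi \colon M \times \R \to \R^3, \quad \Phi(p,s) = \xi(p) - s\nu(p).
$$
Write $\xi - c = V + \lambda\nu$. If $V(x) = 0$, then $\Phi(x, \lambda(x)) = c$,
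and at this point
$$
d\Phi(X, \sigma) = dV(X) + (d\lambda(X) - \sigma)\nu.
$$
Hence $\det dV_x \ne 0$. The form \eqref{eqn:Key} is semidefinite, so
\eqref{eqn:Det} holds with non-strict inequalities, and we get
$\det dV_x > 0$. Thus $V$ has exactly two zeros, and Lemma \ref{lem:Two}
remains true.

The tangent plane at a point of $M_+$ meets $M$ only at that point. Therefore
Lemma \ref{lem:Three} and Subsection \ref{subsec:Proof} apply verbatim, with
all points taken in $M_+$.
\end{proof}

\section{A direction for future research}
Pogorelov \cite[Chapter IV]{Pog73} proved the infinitesimal rigidity of all
closed convex surfaces without flat pieces, with no smoothness assumption, and
\cite{Izm11} asks for a new proof. The map $\Phi$ of Subsection
\ref{subsec:NonNeg} makes sense in that generality if $M$ is replaced by the
set of pairs (point, outward unit normal of a support plane at that point).

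\begin{prb}
Derive Pogorelov's theorem by counting preimages under $\Phi$.
\end{prb}

\end{document}
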